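\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\UU}{\dot{\mathcal{U}}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\begin{center}
{\large\bf Ultrapowers of $\omega$ of Prescribed Size}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
Let $\kappa$ be a Laver-indestructible supercompact cardinal. From this
assumption Jin and Shelah \cite{JS} obtained ultrapowers of $\omega$ of
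singular strong limit size and of strongly inaccessible size. In \S 2 we
derive both of their theorems from one short argument that uses no Boolean
algebras. The argument gives more: every cardinal of cofinality at least
$\kappa$ is the size of an ultrapower of $\omega$. In \S 3, which is not
needed for this, we shorten their construction of $\lambda$-Archimedean
ultrapowers.
\end{quote}

\section{On Notation and Cohen Conditions}

To keep an ultrapower of $\omega$ small, one can assign to every function
$h$ a substitute $h^*$ taken from a small stock, and put all the sets
$\{i:h(i)=h^*(i)\}$ into the ultrafilter. The whole problem is then to choose
the substitutes so that these sets have the finite intersection property.
Here each index $i$ will stand for a point of $\omega^\lambda$, and $h^*$
will read fewer than $\kappa$ coordinates of that point. This section
contains the two lemmas needed to define $h^*$. Neither is new. The first is
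classical, and the second is the opening step of the construction in
\cite{JS}; a similar device occurs in Kunen \cite{Kunen83}.

The letters $\kappa,\lambda,\eta$ denote infinite cardinals, and
$\Pow_\kappa(X)=\{x\subseteq X:|x|<\kappa\}$. For $f,h\in\omega^\eta$ we
abbreviate $\{i<\eta:f(i)<h(i)\}$ to $\{f<h\}$, and likewise for other
relations. A supercompact $\kappa$ is \emph{Laver-indestructible} if no
$\kappa$-directed closed forcing destroys its supercompactness. By
\cite{Laver}, any supercompact cardinal can be made so by forcing. We use the
following textbook facts \cite{Jech}: a supercompact $\kappa$ is Mahlo, and
it is strongly compact, that is, every $\kappa$-complete filter on a set
extends to a $\kappa$-complete ultrafilter.

Given $\kappa$ and $\lambda$, a \emph{condition} is a function from some
$x\in\Pow_\kappa(\lambda)$ to $\omega$. The conditions, ordered by extension,
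form the Cohen forcing $\PP$. It is $\kappa$-directed closed when $\kappa$ is
regular.

\begin{Lemma}[Hausdorff; Engelking and Kar{\l}owicz \cite{EK}]\label{points}
Let $\kappa$ be strongly inaccessible, $\eta^{<\kappa}=\eta$ and
$\lambda\leqslant 2^\eta$. There are points $e_i\in\omega^\lambda$, for
$i<\eta$, such that every condition is contained in some $e_i$.
\end{Lemma}

\noindent{\bf Proof:}\quad
Fix distinct sets $Z_\alpha\subseteq\eta$ for $\alpha<\lambda$. There are
$\eta$ pairs $(s,t)$ with $s\in\Pow_\kappa(\eta)$ and $t:\Pow(s)\to\omega$,
so we may use these pairs as indices. Put
$e_{(s,t)}(\alpha)=t(Z_\alpha\cap s)$. Given a condition $p$, choose $s$ so
that the sets $Z_\alpha\cap s$, for $\alpha\in\dom p$, are distinct. Then
choose $t$ sending each of them to the corresponding $p(\alpha)$.
\quad$\Box$

\medskip

Having fixed such points, we write
\[
[p]=\{i<\eta:p\subseteq e_i\}\qquad\text{and}\qquad f_\alpha(i)=e_i(\alpha).
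\]

\begin{Lemma}\label{name}
Suppose in addition that $\kappa$ is a Laver-indestructible supercompact
cardinal. There is a $\PP$-name $\UU$ for a countably complete ultrafilter on
$\eta$ such that $p\Vdash[p]\in\UU$ for every condition $p$.
\end{Lemma}

\noindent{\bf Proof:}\quad
Work in a generic extension $V[G]$. A set $S\subseteq G$ of size $<\kappa$
lies in $V$, so $\bigcup S\in G$, and
$\bigcap_{p\in S}[p]=[\bigcup S]\neq\emptyset$. Hence the sets $[p]$ with
$p\in G$ generate a $\kappa$-complete filter. Since $\kappa$ is strongly
compact in $V[G]$, this filter extends to a $\kappa$-complete ultrafilter.
Let $\UU$ name one. \quad$\Box$

\section{A Given Cardinal as the Size of an Ultrapower}

The ultrapower of $\omega$ by a regular ultrafilter on $\eta$ has size
$2^\eta$ (see \cite{FMS}, \cite{Keisler}), which is never a strong limit
cardinal. Chang and Keisler \cite{CK} asked about other sizes. We give the
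first of their two questions in the sharper form used in \cite{JS}.

\begin{Question}\label{q1}
Can $|\omega^\eta/\F|$ be a singular strong limit cardinal?
\end{Question}

\begin{Question}\label{q2}
Can $|\omega^\eta/\F|$ be strongly inaccessible?
\end{Question}

Jin and Shelah \cite{JS} answered both positively, relative to a supercompact
cardinal. Later Eskew \cite[Theorem 3.18]{Eskew}, starting from a
super-almost-huge cardinal and using dense ideals, found a model in which
every uncountable regular cardinal is the size of an ultrapower of $\omega$.

The proofs in \cite{JS} turn the name of Lemma \ref{name} into a filter,
identify a dense $\kappa$-free subalgebra of the quotient by that filter, and
show that Boolean ultrapowers by the quotient are ordinary ultrapowers. Each
question is then settled by its own ultrafilter on the quotient, the second
by way of an induction along a chain of subalgebras. We bypass these steps
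and prove a single statement.

\begin{Theorem}\label{main}
Let $\kappa$ be a Laver-indestructible supercompact cardinal. If
$\eta^{<\kappa}=\eta$ and $\lambda^{<\kappa}=\lambda\leqslant 2^\eta$, then
$|\omega^\eta/\F|=\lambda$ for some ultrafilter $\F$ on $\eta$.
\end{Theorem}

\begin{Remark}
The two theorems of \cite{JS} on sizes are the cases $\lambda^\kappa=\lambda$
and $\lambda=\eta=\kappa$. The first answers Question \ref{q1}, by taking
$\lambda=\eta=\beth_{\kappa^+}$, and the second answers Question \ref{q2}.
Theorem \ref{main} also covers singular cardinals of cofinality $\kappa$,
which fall under neither case. In fact $\lambda^{<\kappa}=\lambda$ holds for
all regular $\lambda\geqslant\kappa$ by Solovay's theorem \cite{Solovay}, and
hence whenever $\cf(\lambda)\geqslant\kappa$. So all these cardinals are
sizes of ultrapowers of $\omega$.
\end{Remark}

The first claim below reflects a dense set to a level below $\kappa$.
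Reflection of this kind is used in \cite{JS} for $\lambda=\kappa$; compare
also \cite{Huberich}. We measure levels by the \emph{size} of a condition
rather than by the position of its domain, and this is why one argument works
for every $\lambda$.

\bigskip

\noindent{\bf Proof of Theorem \ref{main}:}\quad
Take $e_i$, $f_\alpha$ and $\UU$ from \S 1. Everything that follows takes
place in $V$. For $h\in\omega^\eta$, say that a condition $p$ \emph{gives $h$
the value $n$} if
\[
p\Vdash\{h=n\}\in\UU.
\]
A condition gives $h$ at most one value, and its extensions then give the
same value. Since $\UU$ is forced to be countably complete, every condition
has an extension that gives $h$ a value.

\medskip

{\bf Claim \ref{main}.1.}\quad For each $h\in\omega^\eta$ there are
$x_h\in\Pow_\kappa(\lambda)$ and an infinite cardinal $\delta_h<\kappa$ with
the following property. Every condition $p$ of size $<\delta_h$ has an
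extension $q$ of size $<\delta_h$ such that $q\res x_h$ gives $h$ a value.

\medskip

Proof of Claim \ref{main}.1:\quad
For each condition $p$ choose an extension $p^+$ that gives $h$ a value.
Define an increasing chain $\langle y_\xi:\xi<\kappa\rangle$ by starting with
$y_0=\emptyset$, taking unions at limits, and letting
\[
y_{\xi+1}=y_\xi\cup\bigcup\{\dom p^+:\dom p\subseteq y_\xi\}.
\]
Since $\kappa$ is inaccessible, every $y_\xi$ has size $<\kappa$. Since
$\kappa$ is Mahlo, there is an infinite regular $\delta<\kappa$ such that
$|y_\xi|<\delta$ for all $\xi<\delta$. Put $\delta_h=\delta$ and
$x_h=y_\delta$. If $|p|<\delta$, then by regularity the domain of $p\res x_h$
lies in some $y_\xi$ with $\xi<\delta$. The domain of $(p\res x_h)^+$ then
lies in $y_{\xi+1}\subseteq x_h$, so $q=p\cup(p\res x_h)^+$ is a condition as
required. \quad$\Box$(Claim \ref{main}.1)

\medskip

Define the substitute of $h$ by
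\[
h^*(i)=\begin{cases}
n&\text{if the condition $e_i\res x_h$ gives $h$ the value $n$,}\\
0&\text{if it gives $h$ no value.}
\end{cases}
\]
Thus $h^*$ is determined by a set $x\in\Pow_\kappa(\lambda)$ and a map from
$\omega^x$ to $\omega$. For each $x$ there are fewer than $\kappa$ such maps.
So there are at most $\lambda^{<\kappa}\cdot\kappa=\lambda$ substitutes.

\medskip

{\bf Claim \ref{main}.2.}\quad The family consisting of the sets $\{h=h^*\}$
for $h\in\omega^\eta$ and the sets $\{f_\alpha<f_\beta\}$ for
$\alpha<\beta<\lambda$ has the finite intersection property.

\medskip

Proof of Claim \ref{main}.2:\quad
Let a finite $s\subseteq\lambda$ and functions $h_1,\dots,h_k$ be given,
numbered so that $\delta_{h_1}\leqslant\dots\leqslant\delta_{h_k}$. Let
$p_0:s\to\omega$ be strictly increasing. Applying Claim \ref{main}.1 to
$h_1,\dots,h_k$ in turn, we get conditions
$p_0\subseteq p_1\subseteq\dots\subseteq p_k$ such that, for
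$1\leqslant l\leqslant k$, we have $|p_l|<\delta_{h_l}$ and $p_l\res x_{h_l}$
gives $h_l$ a value $n_l$. The condition $p_k$ forces the set
\[
[p_k]\cap\{h_1=n_1\}\cap\dots\cap\{h_k=n_k\}
\]
into $\UU$, so this set has an element $i$. Now $e_i\res x_{h_l}$ extends
$p_l\res x_{h_l}$, whence $h_l^*(i)=n_l=h_l(i)$ for every $l$. Also $e_i$
extends $p_0$, whence $f_\alpha(i)<f_\beta(i)$ for all $\alpha<\beta$ in $s$.
\quad$\Box$(Claim \ref{main}.2)

\medskip

Let $\F$ be any ultrafilter containing this family. Modulo $\F$ the functions
$f_\alpha$ are distinct, and every function equals its substitute. Therefore
$|\omega^\eta/\F|=\lambda$. \quad$\Box$

\begin{Remark}
(1) When $\lambda^\kappa=\lambda$, even Claim \ref{main}.1 can be dropped.
Choose a maximal antichain $A_h$ of conditions giving $h$ a value. Let
$h^*(i)$ be the value given by the member of $A_h$ contained in $e_i$, or $0$
if there is none. Since $\PP$ has the $\kappa^+$-c.c., there are at most
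$\lambda^\kappa$ substitutes. In Claim \ref{main}.2, take $p_l$ to be any
extension of $p_{l-1}$ that contains a member of $A_{h_l}$.

(2) When $\lambda=\eta=\kappa$, it is enough to assume that $\kappa$ is
measurable after a Cohen subset of $\kappa$ is added. Then $\kappa$ is Mahlo
in $V$. To get the ultrafilter of Lemma \ref{name}, let $g=\bigcup G$, pick
$i_\alpha\in[g\res\alpha]$ for each $\alpha<\kappa$, and take the image of a
nonprincipal $\kappa$-complete ultrafilter under $\alpha\mapsto i_\alpha$.
\end{Remark}

\section{Ultrapowers with Small Initial Segments}

An ultrapower of $\omega$ is \emph{$\lambda$-Archimedean} if it has $\lambda$
elements, each with fewer than $\lambda$ predecessors. Keisler and Schmerl
\cite{KS} asked whether this can happen for an uncountable $\lambda$, and the
remaining theorems of \cite{JS} show that it consistently can.

For these theorems we keep the strategy of \cite{JS}, which is to build a
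coherent system of retractions. The use of retractions to obtain end
extensions goes back to Shelah \cite{Shelah} and Koppelberg
\cite{Koppelberg}. We make two shortcuts. Limit stages are reduced to the
completeness of an inverse limit, proved in the manner of Tarski's fixed
point theorem \cite{Tarski}. And predecessors are counted directly, so that
we need neither Boolean ultrapowers nor a computation of
$\Pow(\eta)$ modulo a filter.

A \emph{retraction} is a Boolean homomorphism onto a subalgebra that fixes
the subalgebra pointwise. We use Sikorski's theorem \cite{Sikorski}: a
homomorphism from a subalgebra of $\B$ into a complete Boolean algebra extends
to all of $\B$. Two lemmas precede the theorems.

\begin{Lemma}\label{retract}
Let $\B$ be the union of an increasing chain of subalgebras $\B_\alpha$, for
$\alpha<\lambda$, each of them a complete Boolean algebra. Let $J_\alpha$ be
an ideal of $\B_{\alpha+1}$ with $J_\alpha\cap\B_\alpha=\{0\}$. There are
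retractions $r_\alpha:\B\to\B_\alpha$ such that $r_\alpha$ vanishes on
$J_\alpha$ and $r_\alpha\circ r_\beta=r_\alpha$ for $\alpha\leqslant\beta$.
\end{Lemma}

\noindent{\bf Proof:}\quad
By recursion on $\delta<\lambda$ we define retractions
$r_{\alpha\delta}:\B_\delta\to\B_\alpha$, for $\alpha\leqslant\delta$, with
$r_{\alpha\beta}\circ r_{\beta\delta}=r_{\alpha\delta}$ whenever
$\alpha\leqslant\beta\leqslant\delta$. This equation implies that
$r_{\alpha\delta}$ extends $r_{\alpha\beta}$, so at the end we can put
$r_\alpha=\bigcup_{\delta\geqslant\alpha}r_{\alpha\delta}$. Of course
$r_{\delta\delta}$ is the identity.

If $\delta=\beta+1$, then $\B_\beta$ embeds into $\B_\delta/J_\beta$. So
Sikorski's theorem gives a retraction $r_{\beta\delta}$ vanishing on
$J_\beta$, and the other maps are obtained by composition.

If $\delta$ is a limit, consider the Boolean algebra
\[
\LL=\Big\{b\in\prod_{\alpha<\delta}\B_\alpha:
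b_\alpha=r_{\alpha\beta}(b_\beta)\text{ for all }
\alpha\leqslant\beta<\delta\Big\}.
\]
The maps already defined are the coordinates of a homomorphism from
$\bigcup_{\beta<\delta}\B_\beta$ to $\LL$. If $\LL$ is complete, this
homomorphism extends to $\B_\delta$, and the coordinates of the extension are
the required maps $r_{\alpha\delta}$.

To see that $\LL$ is complete, let $S\subseteq\LL$. Let $T$ be the set of
those upper bounds $b$ of $S$ in the full product that satisfy
$b_\alpha\geqslant r_{\alpha\beta}(b_\beta)$ for all
$\alpha\leqslant\beta<\delta$. The maps $r_{\alpha\beta}$ are monotone, so the
coordinatewise infimum $c$ of $T$ belongs to $T$. Fix $\beta<\delta$, and
obtain $c'$ from $c$ by replacing $c_\alpha$ with $r_{\alpha\beta}(c_\beta)$
for each $\alpha\leqslant\beta$. Then $c'$ is still an upper bound of $S$,
because $S\subseteq\LL$. Moreover $c'\in T$. Indeed the required inequality is
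immediate for two indices that are both $\leqslant\beta$ or both $>\beta$,
while for $\alpha\leqslant\beta<\gamma$ we have
\[
r_{\alpha\gamma}(c'_\gamma)=r_{\alpha\beta}(r_{\beta\gamma}(c_\gamma))
\leqslant r_{\alpha\beta}(c_\beta)=c'_\alpha.
\]
Hence $c\leqslant c'\leqslant c$. As $\beta$ was arbitrary, $c\in\LL$. Every
upper bound of $S$ in $\LL$ lies in $T$, so $c$ is the least one.
\quad$\Box$

\begin{Lemma}\label{count}
Suppose $\cf(\lambda)>\omega$, and a complete Boolean algebra $\B$ is the
union of an increasing chain of complete subalgebras $\B_\alpha$, for
$\alpha<\lambda$, with $|\B_\alpha|^\omega<\lambda$. Let
$\pi:\Pow(\eta)\to\B$ be a homomorphism preserving countable unions. Suppose
there are $f_\alpha\in\omega^\eta$ such that every $\pi\{f_\alpha=n\}$ lies in
$\B_{\alpha+1}$ and meets every nonzero element of $\B_\alpha$. Then
$\omega^\eta/\F$ is $\lambda$-Archimedean for some ultrafilter $\F$ on $\eta$.
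\end{Lemma}

\noindent{\bf Proof:}\quad
Let $J_\alpha$ be the ideal of $\B_{\alpha+1}$ generated by the elements
$\pi\{f_\alpha=n\}$. Each member of $J_\alpha$ is disjoint from some
generator, so $J_\alpha\cap\B_\alpha=\{0\}$. Take retractions $r_\alpha$ from
Lemma \ref{retract} and an ultrafilter $\E$ on $\B_0$, and let
\[
\F=\{A\subseteq\eta:r_0(\pi A)\in\E\}.
\]
Say that $h\in\omega^\eta$ \emph{lives in} $\B_\alpha$ if
$\pi\{h=m\}\in\B_\alpha$ for all $m$. We shall use the following observation
twice.
\begin{itemize}
\item[$(*)$] If $h$ lives in $\B_\alpha$ and $r_\alpha(\pi(A\cap\{h=m\}))=0$
for all $m$, then $A\notin\F$.
\end{itemize}
Indeed, $r_\alpha(\pi A)$ is then disjoint from all the elements $\pi\{h=m\}$,
whose join is $1$. So $r_\alpha(\pi A)=0$, and hence $r_0(\pi A)=0$.

If $h$ lives in $\B_\alpha$, then $(*)$ applies to $A=\{f_\alpha\leqslant h\}$,
because $\pi\{f_\alpha\leqslant m\}\in J_\alpha$. Thus $h<f_\alpha$ modulo
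$\F$. Every $h$ lives in some $\B_\alpha$, and $f_\alpha$ lives in
$\B_{\alpha+1}$. So the $f_\alpha$ form a strictly increasing cofinal sequence
in $\omega^\eta/\F$.

Each predecessor of $f_\alpha$ is represented by some $h$ with
$h\leqslant f_\alpha$ everywhere. Attach to $h$ the sequence
$\langle r_{\alpha+1}(\pi\{h=n\}):n<\omega\rangle$. Suppose two such functions
$h,h'$ have the same sequence. For every $m$,
\[
\{h\neq h'\}\cap\{f_\alpha=m\}\subseteq
\bigcup_{n\leqslant m}\big(\{h=n\}\smallsetminus\{h'=n\}\big),
\]
and $r_{\alpha+1}\circ\pi$ sends this finite union to $0$. By $(*)$, applied
to $f_\alpha$ and $\B_{\alpha+1}$, we get $h=h'$ modulo $\F$. So $f_\alpha$
has at most $|\B_{\alpha+1}|^\omega<\lambda$ predecessors. It follows that
$\omega^\eta/\F$ is $\lambda$-Archimedean. \quad$\Box$

\begin{Theorem}[Jin and Shelah]\label{arch1}
In the situation of Theorem \ref{main}, assume that $\lambda^\kappa=\lambda$
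and that $\theta^\kappa<\lambda$ for all $\theta<\lambda$. Then
$\omega^\eta/\F$ is $\lambda$-Archimedean for some ultrafilter $\F$ on $\eta$.
\end{Theorem}

\noindent{\bf Proof:}\quad
Let $\B$ be the completion of $\PP$, and let $\B_\alpha$ be the complete
subalgebra generated by the conditions with domain contained in $\alpha$. By
the $\kappa^+$-c.c.\ we have
$|\B_\alpha|^\omega\leqslant(|\alpha|+\kappa)^\kappa<\lambda$. Since
$\cf(\lambda)>\kappa$, the same chain condition gives
$\B=\bigcup_{\alpha<\lambda}\B_\alpha$. Take $f_\alpha$ and $\UU$ from \S 1
and put $\pi A=[\![A\in\UU]\!]$. Then $\pi$ preserves countable unions, and
$\pi\{f_\alpha=n\}$ is the condition $\{(\alpha,n)\}$. So Lemma \ref{count}
applies. \quad$\Box$

\medskip

The last statement combines the last two theorems of \cite{JS}. For
$\eta=\kappa$ its large cardinal hypothesis is just measurability.

\begin{Theorem}[Jin and Shelah]\label{arch2}
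Let $\kappa$ be $\eta$-supercompact, where $\eta^{<\kappa}=\eta$ and
$\theta^\omega<2^\eta$ for all $\theta<2^\eta$. After $\kappa$ Cohen reals or
$\kappa$ random reals are added, $\omega^\eta/\F$ is $2^\eta$-Archimedean for
some ultrafilter $\F$ on $\eta$.
\end{Theorem}

\noindent{\bf Proof:}\quad
Put $\lambda=2^\eta$. Copy a normal fine ultrafilter on $\Pow_\kappa(\eta)$ to
$\eta$. Let $j:V\to M$ be the ultrapower embedding, and let $d$ be the element
represented by the identity. Then $\lambda<j(\kappa)<\lambda^+$. Enumerate
$j(\kappa)\smallsetminus\kappa$ without repetition as
$\langle\xi_\alpha:\alpha<\lambda\rangle$, and choose $u_\alpha:\eta\to\kappa$
with $j(u_\alpha)(d)=\xi_\alpha$.

Let $\CC_X$ be the algebra that adds a Cohen, respectively random, function
from $X$ to $\omega$. In the random case the coordinates are independent and
take the value $n$ with probability $2^{-n-1}$. Our extension is $V[g]$, where
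$g:\kappa\to\omega$ is $\CC_\kappa$-generic. Cofinalities are preserved, and
counting names shows that in $V[g]$ we still have $2^\eta=\lambda$ and
$\theta^\omega<\lambda$ for all $\theta<\lambda$.

In $V[g]$ let $\B=\CC_{j(\kappa)\smallsetminus\kappa}$ and
$\B_\alpha=\CC_{\{\xi_\beta:\beta<\alpha\}}$. Each element of $\B$ depends on
countably many coordinates, and $\cf(\lambda)>\eta$. So $\B$ is the union of
the $\B_\alpha$, and $|\B_\alpha|^\omega<\lambda$. If $g'$ is $\B$-generic
over $V[g]$, then $g\cup g'$ is $\CC_{j(\kappa)}$-generic over $V$. Since $M$
is closed under countable sequences, $j(\CC_\kappa)=\CC_{j(\kappa)}$, and $j$
acts on $\CC_\kappa$ as the natural inclusion. Hence $j$ extends to an
elementary embedding $\hat\jmath:V[g]\to M[g\cup g']$ with
$\hat\jmath(g)=g\cup g'$.

Back in $V[g]$, put $\pi A=[\![d\in\hat\jmath(A)]\!]_{\B}$ and
$f_\alpha=g\circ u_\alpha$. By elementarity $\pi$ is a homomorphism preserving
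countable unions, and $\hat\jmath(f_\alpha)(d)=g'(\xi_\alpha)$. Therefore
$\pi\{f_\alpha=n\}=[\![\dot g'(\xi_\alpha)=n]\!]_{\B}$. This element lies in
$\B_{\alpha+1}$ and meets every nonzero element of $\B_\alpha$, so Lemma
\ref{count} applies in $V[g]$. \quad$\Box$

\begin{thebibliography}{99}

\bibitem{CK} C.~C. Chang and H.~J. Keisler, \emph{Model Theory}, third
edition, North-Holland, 1990.

\bibitem{EK} R. Engelking and M. Kar{\l}owicz, Some theorems of set theory and
their topological consequences, \emph{Fund. Math.} 57 (1965), 275--285.

\bibitem{Eskew} M. Eskew, Dense ideals and cardinal arithmetic,
\emph{J. Symbolic Logic} 81 (2016), 789--813; arXiv:1901.01160.

\bibitem{FMS} T. Frayne, A.~C. Morel and D.~S. Scott, Reduced direct products,
\emph{Fund. Math.} 51 (1962), 195--228.

\bibitem{Huberich} M. Huberich, Non-regular ultrafilters, \emph{Israel J.
Math.} 87 (1994), 275--288.

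\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer,
2003.

\bibitem{JS} R. Jin and S. Shelah, Possible size of an ultrapower of $\omega$,
\emph{Arch. Math. Logic} 38 (1999), 61--77; arXiv:math/9801153.

\bibitem{Keisler} H.~J. Keisler, On cardinalities of ultraproducts,
\emph{Bull. Amer. Math. Soc.} 70 (1964), 644--647.

\bibitem{KS} H.~J. Keisler and J.~H. Schmerl, Making the hyperreal line both
saturated and complete, \emph{J. Symbolic Logic} 56 (1991), 1016--1025.

\bibitem{Koppelberg} S. Koppelberg, Cardinalities of ultraproducts of finite
sets, \emph{J. Symbolic Logic} 45 (1980), 574--584.

\bibitem{Kunen83} K. Kunen, Maximal $\sigma$-independent families, \emph{Fund.
Math.} 117 (1983), 75--80.

\bibitem{Laver} R. Laver, Making the supercompactness of $\kappa$
indestructible under $\kappa$-directed closed forcing, \emph{Israel J. Math.}
29 (1978), 385--388.

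\bibitem{Shelah} S. Shelah, \emph{Classification Theory and the Number of
Non-isomorphic Models}, North-Holland, 1978, Exercise VI.3.35.

\bibitem{Sikorski} R. Sikorski, A theorem on extension of homomorphisms,
\emph{Ann. Soc. Polon. Math.} 21 (1948), 332--335.

\bibitem{Solovay} R.~M. Solovay, Strongly compact cardinals and the GCH, in
\emph{Proceedings of the Tarski Symposium}, Proc. Sympos. Pure Math. 25, Amer.
Math. Soc., 1974, 365--372.

\bibitem{Tarski} A. Tarski, A lattice-theoretical fixpoint theorem and its
applications, \emph{Pacific J. Math.} 5 (1955), 285--309.

\end{thebibliography}

\end{document}
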